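# Closed elastic flows migrate: a solution of Huisken's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisken asked whether a closed planar curve moving by the length-penalised elastic flow can start in the upper half-plane and later lie entirely in the lower half-plane. We prove that it can. Every nonempty open set contains a smooth closed curve whose flow stays embedded and converges to a circle with any prescribed centre.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$ and write $a\cdot b=\operatorname{Re}(a\bar b)$. For an immersed curve with arclength $s$, tangent $T$, normal $N=iT$ and curvature $k$, put
$$L=\int ds,\qquad E=\tfrac12\int k^2ds,\qquad H=k_{ss}+\tfrac12k^3 .$$
The elastic flow is the $L^2(ds)$-gradient flow of $E+\lambda L$:
$$\gamma_t\cdot N=-H+\lambda k. \tag{1.1}$$
It is *length-penalised* if $\lambda>0$ and *free* if $\lambda=0$. Huisken's problem [MPP, p. 118; KM] asks whether a length-penalised flow of closed curves can migrate from one side of a line to the other.

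**Previous results.** Migration is known for *open* curves whose ends are pinned to the line. Kemmochi and Miura [KM] proved this for the length-preserving flow, and Miura [Mi] for the length-penalised flow. For closed curves, Novaga [No] proved in November 2026 that the free and length-preserving flows do *not* migrate when $L\int k^2ds\le4\pi^2+8/3$. As he notes, these results leave Huisken's question open.

**New results.**

**Theorem 1.** *Let $\lambda>0$, let $\mathcal O\subset\mathbb C$ be nonempty and open, and let $z_*\in\mathbb C$. There is a smooth closed curve in $\mathcal O$ whose flow (1.1) is embedded for all $t\ge0$ and converges smoothly to the circle with centre $z_*$ and radius $(2\lambda)^{-1/2}$.*

Take $\mathcal O$ to be the upper half-plane and $\operatorname{Im}z_*<-(2\lambda)^{-1/2}$. The flow then lies in the open lower half-plane for all large times. This settles Huisken's problem.

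The main step shows that an arbitrarily small curve can inflate almost instantly to a curve of unit size. Section 3 constructs convex curves $C_\delta$, depending smoothly on $\delta$, with $C_0$ the unit circle.

**Theorem 2.** *There is an absolute constant $\delta_0>0$ with the following property. Let $|\delta|\le\delta_0$, $\lambda\ge0$ and $\rho>0$, and let $Y$ be the flow (1.1) starting from $C_\delta$. There are smooth closed solutions $\gamma_n$ of (1.1) with $\gamma_n(\cdot,0)\subset B_\rho(0)$ such that, for every $t>0$, $\gamma_n(\cdot,t)\to Y(\cdot,t)$ smoothly up to reparametrisation. If $Y$ is embedded on $[0,t_1]$, then so is $\gamma_n$ for large $n$.*

Our examples have very large $LE$. We make no claim about migration for the free or length-preserving flows.

**Method.** The starting point is the work of Deckelnick, Grunau, Nürnberg, Wheeler and Wheeler [DGNWW] on the free flow between parallel lines. They control length by a sharp scale-invariant inequality with Jacobi elliptic extremals. This gives convergence to a segment when $LE\le1.9615\pi$, just below the value $2\pi$ of Euler's unstable rectangular elastica. We use the same idea, with a different constraint, to obtain an orbit from the elastica itself to the line. That orbit serves as a switch in a three-stage motion.

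1. A tiny ring made of $n$ periods of the rectangular elastica expands rapidly, like a compressed spring.
2. At a prescribed moment all the waves collapse along the orbit, leaving the curve $C_\delta$.
3. For large $\lambda$, this curve shrinks to a small circle centred near $-\frac{262}{165}\delta^2$, away from the starting point.

Symmetric expanding rings of rectangular elastica are the "jellyfish" of Andrews and Wheeler [AW]. Our slow-modulation ansatz and Bloch decomposition follow the theory of wave trains (see [DSSS]). Section 5 uses a DeTurck-type gauge.

**Cited results.** Besides Gagliardo–Nirenberg inequalities and the standard local theory of quasilinear parabolic equations (existence, continuous dependence, interior regularity), we use the following.

* **(A)** [DKS] For $\lambda\ge0$, the flow (1.1) of a smooth closed curve exists smoothly for all time. For $\lambda>0$, every arclength derivative of $k$ stays bounded.
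* **(B)** [DGNWW, Theorem 1 and Sections 2 and 4] Consider the free flow of arcs that meet two distinct parallel lines perpendicularly, with $k_s=0$ at the ends and $\int k\,ds=0$. It exists for all time. If $L$ stays bounded, it subconverges smoothly, modulo translations, to a segment or to a whole number of half-periods of the rectangular elastica. If $LE\le1.9615\pi$ at some time, it converges smoothly and exponentially fast to a segment.

## 2. The rectangular elastica

Let $\omega_*(x)=x+\Gamma(x)$ be the rectangular elastica, with $\Gamma$ of period $2\pi$ and constant speed $\ell$. It satisfies $H=0$ and $\omega_*'(0)=\ell$. Its curvature $k_*$ is a positive multiple of $\operatorname{cn}(2\mathbf Kx/\pi,1/\sqrt2)$, and $\ell=\mathbf K/(2\mathbf E-\mathbf K)=2.18\ldots$, where $\mathbf K,\mathbf E$ are the complete elliptic integrals. We position it to have the symmetries
$$\omega(-x)=-\overline{\omega(x)},\qquad \omega(x+\pi)=\pi+\overline{\omega(x)}. \tag{2.1}$$
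The half-period $0\le x\le\pi$ has length $L_*=\pi\ell$ and energy $E_*=2\pi/L_*$. With the same horizontal span, $j$ half-periods have energy $j^2E_*$ [DGNWW, Appendix A].

Let $\nu$ be the normal of $\omega_*$ and $\langle\cdot\rangle$ the mean over a period. The linearisation of $H$ in the direction $u\nu$ is the symmetric operator
$$Au=u_{ssss}+\tfrac52(k_*^2u_s)_s+\big(3k_{*,s}^2-\tfrac12k_*^4\big)u$$
[DGNWW, Appendix B]. Tangential variations do not contribute, because $H[\omega_*]=0$.

On any curve, the force $F=\frac12k^2T+k_sN$ satisfies $F_s=HN$. On $\omega_*$ it is therefore the positive constant $F_*=k_*(0)^2/2$. Set
$$c=\ell/(3F_*).$$
For $a\in\mathbb C$ define
$$l(a)=\frac{d}{d\eta}\Big|_{\eta=0}H[y+y_x\Gamma],\qquad y=x+\tfrac12\eta ax^2 .$$

**Lemma 3.**

(i) *The bounded real solutions of $Au=0$ on $\mathbb R$ are the functions $b\cdot\nu$ with $b\in\mathbb C$.*

(ii) *There is a smooth real $2\pi$-periodic function $\chi(a)$, depending real-linearly on $a$, such that*
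$$c\,l(a)+cA\chi(a)=-\bar a\cdot\nu .$$

*Proof.* (i) Similarities preserve $H=0$, so $A[(b+a\omega_*)\cdot\nu]=0$ for all $a,b\in\mathbb C$. These functions form a four-dimensional space, so they are all the solutions. They are bounded only when $a=0$.

(ii) The tangent angle of $\omega_*$ satisfies $F_*\cos\theta=k_*^2/2$ and $F_*\sin\theta=-k_{*,s}$. Integration by parts gives $\langle k_{*,s}^2\rangle=\frac12\langle k_*^4\rangle$ and $\langle k_*^2k_{*,s}\rangle=0$. Hence $\langle\sin^2\theta\rangle=\frac23$, $\langle\cos^2\theta\rangle=\frac13$, $\langle\sin\theta\cos\theta\rangle=0$, and
$$\langle(\bar a\cdot\nu)\nu\rangle=\tfrac23\operatorname{Re}a-\tfrac i3\operatorname{Im}a .$$

The variation field defining $l(a)$ is $a(x^2/2+x\Gamma)$. Shifting $x$ by $2\pi$ adds the infinitesimal similarity $2\pi a\omega_*+2\pi^2a$. Thus $l(a)$ is periodic.

Multiplying a curve by $p\in\mathbb C$ multiplies $F$ by $p/|p|^3$. So the variation $\dot F$ increases by $2\pi F_*(a-3\operatorname{Re}a)$ over a period. Since $\dot F_x=\ell\,l(a)\nu$,
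$$c\langle l(a)\nu\rangle=-\tfrac23\operatorname{Re}a+\tfrac i3\operatorname{Im}a .$$
Therefore $c\,l(a)+\bar a\cdot\nu$ is orthogonal to the periodic kernel of $A$, and the Fredholm alternative gives $\chi(a)$. ∎

The following sharp inequality, a form of Euler's buckling computation, will control the length.

**Lemma 4.** *An arc of length $L_*$ and horizontal span $\pi$, whose tangent angle vanishes at both ends, satisfies $E\ge E_*$.*

*Proof.* Minimise $\int\theta_s^2$ over $\theta\in H^1_0(0,L_*)$ subject to $\int\cos\theta=\pi$. A minimiser exists by the direct method. It is nonconstant because $L_*>\pi$, so $\theta_{ss}+\mu\sin\theta=0$ for some $\mu$. Thus
$$\theta_s^2=\theta_s(0)^2-2\mu(1-\cos\theta),\qquad \theta_s(0)\ne0.$$
Since $\theta_s$ vanishes somewhere, $\mu>0$ and $\theta$ is a pendulum oscillation:
$$\sin(\theta/2)=\pm\kappa\operatorname{sn}(\sqrt\mu\,s,\kappa),\qquad \sqrt\mu\,L_*=2j\mathbf K(\kappa),\qquad j\in\mathbb N.$$
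The mean of $\cos\theta$ is $2\mathbf E(\kappa)/\mathbf K(\kappa)-1$, which is strictly decreasing in $\kappa$. The constraint therefore forces $\kappa=1/\sqrt2$, and the energy is $j^2E_*$. ∎

**Proposition 5.** *There is a smooth solution $\omega(x,\sigma)=x+\Theta(x,\sigma)$, $\sigma\in\mathbb R$, of $\omega_\sigma\cdot N=-cH$, with $\Theta$ of period $2\pi$ in $x$, such that:*

(i) *for $\sigma\le0$ we have $\omega=\omega_*+U\nu$, where $U$ and all its derivatives are $O(e^{\alpha\sigma})$ for some $\alpha>0$;*

(ii) *$\Theta$ and all its derivatives decay exponentially as $\sigma\to+\infty$;*

(iii) *$|\omega(x,\sigma)-\omega(x',\sigma)|\ge c_1|x-x'|$ for a constant $c_1>0$.*

*Proof.* A graph $\omega_*+u\nu$ satisfies (2.1) if $u$ is even and $u(x+\pi)=-u(x)$. The flow preserves this class, and $k_*$ belongs to it. From $\langle k_*^2k_{*,s}^2\rangle=\frac16\langle k_*^6\rangle$ we get
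$$\langle k_*Ak_*\rangle=-\tfrac16\langle k_*^6\rangle<0 .$$
Let $-\alpha<0$ be the lowest eigenvalue of $cA$ in this class, with eigenfunction $\phi$.

We claim that $\langle k_*\phi\rangle\neq0$. Otherwise we could choose graphs $u=\eta\phi+O(\eta^2)k_*$ whose half-periods have length exactly $L_*$. Their energy would be $E_*+\frac12\eta^2\int\phi A\phi\,ds+o(\eta^2)<E_*$, contradicting Lemma 4. Choose the sign of $\phi$ so that $\langle k_*\phi\rangle>0$.

The usual strong unstable manifold construction gives a solution
$$U=e^{\alpha\sigma}\phi+O(e^{3\alpha\sigma/2})$$
for very negative $\sigma$. Indeed, $cA+\frac32\alpha$ is positive on our class, so the remainder is found by contraction in the parabolic space with weight $e^{-3\alpha\sigma/2}$. Interior regularity bounds all derivatives. A time shift gives (i).

By (2.1), the half-period $0\le x\le\pi$ is a flow of the type in (B). For very negative $\sigma$ it has $L<L_*$ and $E<E_*$. Since $E$ decreases, Lemma 4 shows that $L$ can never reach $L_*$. By (B) the flow subconverges, and the limit is a segment because $E<E_*$. Thus $LE\le1.9615\pi$ at some time, and (B) gives exponential convergence. The limit lies on the real axis by (2.1). Using constant-speed parametrisations for large $\sigma$ gives (ii).

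For (iii), note that $k^2$ and $\cos\theta$ are $L$-periodic in arclength and that $L\int_0^Lk^2\le4\pi$. Hence $|\theta|\le\frac12\int_0^L|k|\le\sqrt\pi$, so $\cos\theta>-\frac14$. An arc of length at least $L$ therefore has horizontal span at least $\pi-L/4>0$.

If an arc of length $d\le L$ had equal endpoints, and $\bar\theta$ is its mean angle, then $\int\cos(\theta-\bar\theta)=0$. This gives
$$2d\le\int(\theta-\bar\theta)^2\le\frac{d^2}{\pi^2}\int k^2\le\frac{4d}\pi ,$$
which is false. So all the curves are embedded, including the limits at $\sigma=\pm\infty$. Periodicity and compactness give (iii). ∎

A further time shift makes the constants in (i), up to any fixed order, as small as we wish.

## 3. The averaged equation

In expanding coordinates, the centre line of a ring of elastica will approximately solve
$$z_\tau+z=\frac{z_X}{|z_X|^4}\,\overline{\Big(\frac{z_{XX}}{z_X}\Big)},\qquad X\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{3.1}$$
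Put $z=e^{iX}(1+w)$ and $q=w-iw_X$. Then (3.1) reads
$$w_\tau+1+w=\frac1{(1+q)(1+\bar q)^2}\Big(1+\frac{i\bar q_X}{1+\bar q}\Big).$$
Write this as $Mw=\mathcal Q(w)$, where $M$ is linear and $\mathcal Q$ is at least quadratic. For real $f,g$, expansion gives
$$M(f+ig)=(f_\tau+f_{XX}+4f+2g_X)+i(g_\tau-g_{XX}),$$
$$\mathcal Q(f)=6f^2+4ff_{XX}+2if_Xf_{XX}+\text{terms of order at least three}. \tag{3.2}$$

The operator $M$ is backward parabolic in $f$ and forward parabolic in $g$. We need only a right inverse, with no initial or final condition. Extend the right-hand side by zero to $\tau\in\mathbb R$, multiply by $e^{-\tau}$, and take Fourier transforms, with dual variables $\vartheta\in\mathbb R$ and $m\in\mathbb Z$. The symbol is
$$\begin{pmatrix}i\vartheta+5-m^2&2im\\0&i\vartheta+1+m^2\end{pmatrix}.$$
Since $5$ is not a square, its inverse is $O((1+|\vartheta|+m^2)^{-1})$. So on any time interval there is a right inverse $M^{-1}$ such that $w=M^{-1}G$ satisfies
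$$\|e^{-\tau}w_\tau\|_{L^2}+\|e^{-\tau}w_{XX}\|_{L^2}+\|e^{-\tau}w\|_{L^2}\le C\|e^{-\tau}G\|_{L^2}. \tag{3.3}$$
Here $C$ is absolute, and $M^{-1}$ acts separately on each pair of modes $\pm m$.

For a convex curve with support function $h(\varphi)$, the Steiner point is $S=\frac1\pi\int_0^{2\pi} he^{i\varphi}d\varphi$.

**Lemma 6.** *For small $|\delta|$ there is a smooth solution $z^\delta$ of (3.1) on $\mathbb T\times(-\infty,0]$ such that $z^\delta-e^{iX}$ and each of its derivatives are uniformly $O(\delta)$. The curve $C_\delta=z^\delta(\cdot,0)$ depends smoothly on $\delta$ and has*
$$h=1+\delta(\cos3\varphi+\cos4\varphi)+O(\delta^2),\qquad S=\tfrac{58}{15}\delta^2+O(\delta^3).$$

*Proof.* Let $\mathcal H^j$ have squared norm $\sum e^{2|m|}(1+m^2)^j|w_m|^2$. Then $\mathcal H^1$ is a Banach algebra. Work in the space
$$e^{-\tau}w\in L^2(-\infty,0;\mathcal H^3)\cap H^1(-\infty,0;\mathcal H^1),$$
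whose norm controls $\sup_\tau\|w\|_{\mathcal H^2}$. Since $\mathcal Q$ is analytic in $q,\bar q$ and affine in $\bar q_X$, it maps a small ball of this space smoothly into $e^\tau L^2(\mathcal H^1)$.

The function $w_1=e^{5\tau}\cos3X+e^{12\tau}\cos4X$ satisfies $Mw_1=0$. The implicit function theorem solves $w=\delta w_1+M^{-1}\mathcal Q(w)$, with $w=\delta w_1+\delta^2w_2+O(\delta^3)$. The norm bounds all $X$-derivatives, and the equation then bounds all $\tau$-derivatives.

By (3.2), the first harmonic of $Mw_2$ is $e^{17\tau}(-44\cos X-12i\sin X)$. Homogeneous solutions in this harmonic behave like $e^{-\tau}$ or $e^{-3\tau}$ and are excluded by the weight. So the first harmonic of $w_2$ is $e^{17\tau}(f_1\cos X+ig_1\sin X)$, where
$$18g_1=-12,\qquad20f_1+2g_1=-44 .$$
Thus $f_1=-\frac{32}{15}$.

At $\tau=0$ write $w=f+ig$. Since $g=O(\delta^2)$, the radial function of $C_\delta$ is $1+f+O(\delta^3)$. Hence $h=1+f+\frac12(f')^2+O(\delta^3)$. Its first harmonic is $(f_1+6)\delta^2\cos\varphi+O(\delta^3)$, and $f_1+6=\frac{58}{15}$. ∎

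## 4. Inflation

Fix $\lambda\ge0$, $\tau_0\ge1$ and $z=z^\delta$. We construct exact flows that follow $e^\tau z$ for $-\tau_0\le\tau\le0$, and whose waves are starting to collapse at $\tau=0$.

### 4.1 The ansatz

Let $\varepsilon=1/n$, $X=\varepsilon x$ and $\tau=\varepsilon^2\sigma$, where
$$(x,\sigma)\in\Omega=(\mathbb R/2\pi n\mathbb Z)\times[-n^2\tau_0,0].$$
Set
$$\gamma(X,t)=\varepsilon e^\tau\zeta(x,\sigma),\qquad t=\tfrac14c\varepsilon^2(e^{4\tau}-1).$$
With $D=\partial_\sigma+\varepsilon^2$ and $\mu=c\lambda\varepsilon^2e^{2\tau}$, equation (1.1) becomes
$$D\zeta\cdot N+cH[\zeta]-\mu k[\zeta]=0. \tag{4.1}$$
We look for $\zeta$ in the form
$$\zeta=y+p\big(\Gamma+(\chi(a)+u)\nu\big),\qquad p=y_x,\quad a=p_x/p, \tag{4.2}$$
with $y$ complex and $u$ real. Introduce $b=|p|^4Dy/p$ and the lists
$$\mathbf g=\big(a_x,\dots,\partial_x^4a,\ |p|^2\mu,\ |p|^4Dp/p,\ |p|^4a_\sigma\big),\qquad \mathbf u=\big(|p|^4u_\sigma,\ u,\dots,\partial_x^4u\big).$$

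The quotients $\partial_x^j\zeta/p$ ($1\le j\le4$) and $|p|^4D\zeta/p$ are polynomials in these entries and their conjugates, with smooth periodic coefficients. By rotation and scale covariance, $|p|^3$ times the left side of (4.1) is therefore a fixed smooth function $\Phi(x;a,b,\mathbf g,\mathbf u)$, periodic in $x$. By Lemma 3(ii), its Taylor expansion is
$$\Phi=(b-\bar a)\cdot\nu+|p|^4u_\sigma+cAu+l_1(x)\mathbf g+\Phi_2, \tag{4.3}$$
where $l_1(x)$ is linear and $\Phi_2$ vanishes to second order at the origin. The equation $b=\bar a$ says exactly that $\varepsilon y$ solves (3.1).

We record the structure of $\Phi$. Call $b$, $|p|^4Dp/p$, $|p|^4a_\sigma$, $|p|^4u_\sigma$ and $u_{xxxx}$ the *top* entries. Call $a,\dots,\partial_x^4a$, $|p|^2\mu$, $u$ and $u_x$ the *low* entries. The expression $H[\zeta]$ is a combination of terms of type $\zeta_{xxxx}$, $\zeta_{xx}\zeta_{xxx}$ and $\zeta_{xx}^3$, with coefficients smooth in $\zeta_x\ne0$. Consequently $\Phi$ is a linear combination of
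$$\text{the top entries and}\quad 1,\ u_{xx},\ u_{xx}^2,\ u_{xx}^3,\ u_{xxx},\ u_{xx}u_{xxx}, \tag{4.4}$$
with coefficients that are smooth functions of $x$ and the (small) low entries.

Finally, let $P(X)=z_X(X,0)$ and put
$$y=nz(X,\tau)+e^{iX}w,\qquad u=U\big(x,\sigma/|P(X)|^4\big)+v .$$
Denote the resulting value of $\Phi$ by $\Psi(w,v)$. We shall solve $\Psi(w,v)=0$.

### 4.2 The linear problem

Let $\xi_0\in(0,\frac14)$. We require that $w$ contain only $x$-frequencies $|\xi|\le\xi_0$. Put $\|f\|=\|e^{-\tau}f\|_{L^2(\Omega)}$ and
$$\|w\|_{\mathcal W}=\|w_\sigma\|+\|w_{xx}\|+\varepsilon^2\|w\|,\qquad \|v\|_{\mathcal V}=\|v_\sigma\|+\|v_{xxxx}\|+\|v\| .$$
In §§4.2–4.3, constants $C$ are independent of $n,\lambda,\tau_0,\xi_0$ and of the small parameter $\eta$ below.

The time interval has length at least $\varepsilon^{-2}$. Interpolation and the trace inequality therefore give
$$\begin{aligned}\varepsilon\|w_x\|+\|e^{-\tau}(\varepsilon w,w_x)\|_{L^\infty_\sigma L^2_x}&\le C\|w\|_{\mathcal W},\\ \|e^{-\tau}v\|_{L^\infty_\sigma H^2_x}+\|e^{-\tau}v\|_{L^4_\sigma H^3_x}&\le C\|v\|_{\mathcal V}.\end{aligned} \tag{4.5}$$
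By the frequency restriction, the first line also controls $\varepsilon w$, $w_x$ and their $x$-derivatives in $L^\infty$. Since $e^{-\tau}\ge1$, only one factor in a product needs to carry the weight.

Define
$$\mathcal L(w,v)=(-i\varepsilon^2Mw)\cdot\nu+v_\sigma+cAv,$$
where $M$ acts in the variables $(X,\tau)$.

**Lemma 7.** *For $n\ge n(\xi_0)$ there is a linear map $\mathcal R:f\mapsto(w,v)$ with*
$$\|w\|_{\mathcal W}\le C\|f\|,\qquad\|v\|_{\mathcal V}\le C(\xi_0)\|f\|,\qquad\|\mathcal L\mathcal Rf-f\|\le C\xi_0\|f\| .$$

*Proof.* Use the orthogonal Bloch decomposition $f=\sum e^{i\xi x}f_\xi$, where $\xi\in\varepsilon\mathbb Z\cap(-\frac12,\frac12]$ and each $f_\xi$ is $2\pi$-periodic in $x$. The operators $A_\xi=e^{-i\xi x}Ae^{i\xi x}$ on $L^2(\mathbb T)$ are self-adjoint with compact resolvent.

By Lemma 3(i) and compactness, their spectra avoid a fixed neighbourhood of zero when $\xi_0\le|\xi|\le\frac12$. For $|\xi|>\xi_0$, extend $f_\xi$ by zero in time and solve $(\partial_\sigma+cA_\xi)v_\xi=f_\xi$ by the weighted Fourier transform. The symbol is $i\vartheta+\varepsilon^2+cA_\xi$. For large $n$ this gives the required estimate with a constant $C(\xi_0)$.

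For $|\xi|\le\xi_0$, split $f_\xi$ into its part in $\ker A_0$ and an orthogonal part $f_\xi^\perp$. The kernel parts sum to $G\cdot\nu$, where $G$ has frequencies at most $\xi_0$ and $\|G\|\le C\|f\|$. Take $w=\varepsilon^{-2}M^{-1}(iG)$, which is bounded as claimed by (3.3).

Next solve $(\partial_\sigma+cA_0)v_\xi=f_\xi^\perp$ in $(\ker A_0)^\perp$. Here the spectral gap, and hence the constant, is absolute. Let $v$ be the real part of $\sum e^{i\xi x}v_\xi$. The only error comes from $c(A_\xi-A_0)v_\xi$ with $|\xi|\le\xi_0$, and has norm at most $C\xi_0\|f\|$. ∎

### 4.3 The nonlinear estimate

Let $\eta>0$ be small. Assume $|\delta|\le\eta$ and $(1+\lambda)\varepsilon\le\eta$. Shift time in Proposition 5 so that $U$ and its derivatives up to order five are bounded by $\eta e^{\alpha\sigma}$.

**Lemma 8.** *If $\|w\|_{\mathcal W}+\|v\|_{\mathcal V}\le\eta$, then*
$$\|\Psi'(w,v)(\dot w,\dot v)-\mathcal L(\dot w,\dot v)\|\le C\xi_0\|\dot w\|_{\mathcal W}+C\eta\big(\|\dot w\|_{\mathcal W}+\|\dot v\|_{\mathcal V}\big).$$

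*Proof.* Dots denote variations. Write $O(\cdot)$ for uniform bounds and $O_2(\cdot)$ for bounds in $\|\cdot\|$. Lemma 6 and (4.5) give
$$p=ie^{iX}+O(\eta),\qquad (Dy,p_x)=(\varepsilon e^{iX},-\varepsilon e^{iX})+O(\varepsilon\eta)+O_2(\eta),$$
$$\partial_x^j(Dy,p_x)=O(\varepsilon^{j+1})+O_2(\eta),\qquad \partial_x^jp_x=O(\eta).$$
The function $\dot y=e^{iX}\dot w$ has frequencies at most $\xi_0+\varepsilon$. Hence
$$\varepsilon\|\dot p\|+\|e^{-\tau}\dot p\|_{L^\infty_\sigma H^6_x}\le C\|\dot w\|_{\mathcal W},\qquad \|\partial_x^j(D\dot y,\dot p_x)\|\le C(\xi_0+\varepsilon)^j\|\dot w\|_{\mathcal W}.$$
We treat the terms of (4.3) in turn.

*The term $b-\bar a$.* Both $a$ and $b$ are linear in $(Dy,p_x)$, with coefficients smooth in $p$. At $\delta=0$ and $w=0$, the variation of $b-\bar a$ is exactly $-i\varepsilon^2M\dot w$. By the bounds above, in general it differs from this by $O_2(\eta\|\dot w\|_{\mathcal W})$. They also give $\|\dot a\|+\|\dot b\|\le C\|\dot w\|_{\mathcal W}$.

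*The term $|p|^4u_\sigma+cAu$.* Its variation is
$$\dot v_\sigma+cA\dot v+O(\eta|\dot v_\sigma|+|u_\sigma||\dot p|).$$
We have $u_\sigma=O(\eta e^{\alpha\sigma/2})+O_2(\eta)$. For the first part use the $L^\infty_\sigma L_x^2$ bound on $\dot p$, and for the second use its uniform bound.

*The term $l_1\mathbf g$.* The variation of $|p|^2\mu$ is $O_2(\lambda\varepsilon\|\dot w\|_{\mathcal W})$. For the other entries, note that $Dp=(Dy)_x$ and $a_\sigma=(Dp/p)_x$. So each is a sum of smooth functions of $p$ times products of factors $\partial_x^jp_x$ and at most one factor $\partial_x^jDy$. Each product has either at least two factors, or a single factor with $j\ge1$. Thus $\|\dot{\mathbf g}\|\le C(\xi_0+\eta)\|\dot w\|_{\mathcal W}$.

*The term $\Phi_2$.* Measure the entries in the following weighted norms:

* top entries in $L^2$;
* low entries in $L^2\cap L^\infty$;
* $u_{xx}$ in $L^2\cap L^\infty_\sigma L^2_x\cap L^4_\sigma L^\infty_x$;
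* $u_{xxx}$ in $L^2\cap L^4_\sigma L^2_x$.

Each entry is the sum of a uniformly $O(\eta)$ function and a function of size $O(\eta)$ in its norm. Its variation has size $O(\|\dot w\|_{\mathcal W}+\|\dot v\|_{\mathcal V})$ in that norm.

The variation of $\Phi_2$ is bounded by a sum of products of at least two entries, exactly one of them dotted. Apart from low entries, the factors of each product form a monomial from (4.4). Hölder's inequality bounds each product by $C\eta(\|\dot w\|_{\mathcal W}+\|\dot v\|_{\mathcal V})$. ∎

### 4.4 The exact solution

By Lemmas 7 and 8, the map $f\mapsto f-\Psi(\mathcal Rf)$ has Lipschitz constant at most $C\xi_0+C(\xi_0)\eta$ on the ball $\|f\|\le\eta/C(\xi_0)$. Fix $\xi_0$, and then $\eta$, so that this constant is at most $\frac12$. These choices are absolute. Set $\delta_0=\eta$. From now on, constants may depend on $\lambda$ and $\tau_0$, but not on $n$.

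We estimate $\Psi(0,0)$. At $w=v=0$ we have $b=\bar a=O(\varepsilon)$ and $\mathbf g=O(\varepsilon^2)$. So (4.3) gives $\Phi(x;a,b,\mathbf g,0)=O(\varepsilon^2)$.

Let $\mathbf U=(U_\sigma,U,\dots,U_{xxxx})$, evaluated at $(x,\sigma/|P|^4)$. Proposition 5 gives $\Phi(x;0,0,0,\mathbf U)=0$ and $\mathbf U=O(e^{\alpha\sigma/2})$. Since $P$ varies on the scale $1/\varepsilon$ and $|p|/|P|=1+O(\varepsilon^2|\sigma|)$, we also have $\mathbf u-\mathbf U=O(\varepsilon e^{\alpha\sigma/2})$. The mixed second derivatives of $\Phi$ are bounded, so
$$|\Psi(0,0)|\le C(\varepsilon^2+\varepsilon e^{\alpha\sigma/2}).$$
The sides of $\Omega$ have lengths $O(\varepsilon^{-1})$ and $O(\varepsilon^{-2})$. Hence $\|\Psi(0,0)\|\le C\varepsilon^{1/2}$.

For large $n$, the contraction principle now gives a solution of $\Psi(w,v)=0$ with
$$\|w\|_{\mathcal W}+\|v\|_{\mathcal V}\le C\varepsilon^{1/2}. \tag{4.6}$$

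For fixed $n$, the function $w$ is a trigonometric polynomial in $x$ with $H^1$ coefficients in $\sigma$. The function $v\in H^1_\sigma L^2_x\cap L^2_\sigma H^4_x$ solves a uniformly parabolic quasilinear equation with principal part $v_\sigma+c|\zeta_x|^{-4}v_{xxxx}$. Interior regularity, by difference quotients in $x$, gives $v\in H^1_\sigma H^j_x$ for all $j$ away from the initial time. After removing the tangential velocity we obtain a smooth solution $\gamma_n$ of (1.1) for $-\tau_0<\tau\le0$.

This flow lasts a time $O(\varepsilon^2)$ and satisfies
$$|\gamma_n|\le2e^\tau . \tag{4.7}$$
At $\tau=t=0$, in the parametrisation (4.2),
$$\gamma_n(X,0)=z(X,0)+\varepsilon P(X)\Theta(nX,0)+\varepsilon d(nX),$$
where $d=e^{iX}w+(e^{iX}w)_x\Theta+p(\chi(a)+v)\nu$. By (4.5) and (4.6), $\varepsilon\|d\|_{L^2_x}+\|d_x\|_{H^1_x}\le C\varepsilon^{1/2}$. Therefore $W^0(X)=\varepsilon d(nX)$ satisfies
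$$\|W^0\|_{H^1(\mathbb T)}\le C\varepsilon,\qquad\|W^0_{XX}\|_{L^2(\mathbb T)}\le C. \tag{4.8}$$

## 5. Collapse and proof of Theorem 2

Continue $\gamma_n$ to $t\ge0$ by (A). Fix $t_1>0$, on which constants may now depend. Let $Y$ be the normally parametrised flow with $Y(\cdot,0)=z(\cdot,0)$.

**An approximate solution.** On $[0,t_1]$ set
$$Z(X,t)=Y(X,t)+\varepsilon P(X)\,\Theta\Big(nX,\frac{n^4t}{c|P(X)|^4}\Big),\qquad \kappa(t)=1+ne^{-\beta n^4t}.$$
Choose $\beta>0$ so small that all derivatives of $\Theta$ occurring below, including the polynomial factors from the chain rule, are $O(e^{-3\beta n^4t})$. Note that $\int_0^{t_1}\kappa^4dt\le C$. Since $Y_X-P=O(t)$,
$$Z_X=Y_X\omega_x+O(\varepsilon)=P\omega_x+O(\varepsilon+t), \tag{5.1}$$
$$\partial_X^jZ=n^{j-1}P\,\partial_x^j\omega+O(\kappa^{j-2})\quad(2\le j\le4),\qquad Z_t=\frac{n^3P\omega_\sigma}{c|P|^4}+O(1).$$
In particular, $|Z_X|$ is bounded above and below, $|\partial_X^jZ|\le C\kappa^{j-1}$ and $|Z_t|\le C\kappa^3$.

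The leading terms containing $P$ are the derivatives of the exact free flow obtained by freezing $P$. They cancel in the residual $r=Z_t\cdot N[Z]+H[Z]-\lambda k[Z]$. By the structure of $H$ noted in §4.1,
$$|r|\le C\kappa^2+C(\varepsilon+t)n^3e^{-3\beta n^4t}\le C\kappa^2 .$$

**The error estimate.** Parametrise $\gamma=\gamma_n=Z+W$ by the strictly parabolic system
$$\gamma_t=(-H+\lambda k)N+\Big(Z_t\cdot T[Z]-\frac{W_{XXXX}\cdot T}{|\gamma_X|^4}\Big)T,\qquad W(\cdot,0)=W^0. \tag{5.2}$$
Write $W_j=\partial_X^jW$, and $|\cdot|_p$ for the norm of $L^p(\mathbb T)$. Let $\eta_1>0$ be small. As long as $|W_1|_\infty\le\eta_1$, subtracting $Z_t$ from (5.2) gives the pointwise bound
$$\Big|W_t+\frac{W_4}{|\gamma_X|^4}\Big|\le C\big(|r|+\kappa^3|W_1|+\kappa^2|W_2|+\kappa|W_3|+|W_2||W_3|+|W_2|^3\big).$$
We use the interpolation inequalities
$$|W_2|_6\le C|W_1|_\infty^{2/3}|W_4|_2^{1/3},\qquad|W_3|_3\le C|W_1|_\infty^{1/3}|W_4|_2^{2/3},\qquad|W_3|_2^2\le|W_2|_2|W_4|_2 .$$
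Put $I=\kappa^2|W_1|_2^2+|W_2|_2^2$. The right side of the pointwise bound then has $L^2$ norm at most
$$C|r|_2+C\eta_1|W_4|_2+C(\eta_1)\kappa^2I^{1/2}.$$
Since $\kappa$ decreases, $I'\le2\int(W_4-\kappa^2W_2)\cdot W_t$. Fixing $\eta_1$ small, we obtain
$$I'+c_2\big(|W_4|_2^2+|W_t|_2^2\big)\le C\kappa^4I+C|r|_2^2 \tag{5.3}$$
with $c_2>0$. By (4.8), $I(0)\le C$. Grönwall's inequality gives
$$\sup I+\int\big(|W_4|_2^2+|W_t|_2^2\big)dt\le C. \tag{5.4}$$
This $H^2$ bound is subcritical, so the solution of (5.2) stays smooth while it holds. Thus (5.4) is valid up to the first time $t^*_n$ at which $|W_1|_\infty=\eta_1$. Put $t_n^*=t_1$ if there is no such time.

**Passage to the limit.** By (5.4), $W$ is bounded in $L^\infty_tH^2\cap C_t^{1/2}L^2$, uniformly in $n$. It is therefore equicontinuous in time, with values in a compact subset of $C^1(\mathbb T)$. Also $W^0\to0$ in $C^1$. So the times $t_n^*$ are bounded below by a positive constant.

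Take any subsequence along which $t_n^*$ and $W$ converge. For $t>0$ we have $Z\to Y$ smoothly. The limit $W$ lies in $H^1_tL^2\cap L^2_tH^4$, vanishes at $t=0$, and solves (5.2) with $Z=Y$. Estimate (5.3) applies to it with $\kappa=1$ and $r=0$, so it vanishes identically.

By equicontinuity, it follows that $t_n^*=t_1$ for large $n$, and that $W\to0$ in $C^1$ uniformly on $[0,t_1]$. Interior regularity and (5.4) then give $\gamma_n\to Y$ smoothly on compact subsets of $(0,t_1]$.

**Embeddedness.** Suppose $Y$ is embedded on $[0,t_1]$. During inflation, $e^{-\tau}\gamma_n$ is within $O(\varepsilon)$ of $\varepsilon y$, which is $C^1$-close to the unit circle. Afterwards, $\gamma_n$ is within $O(\varepsilon)$ of $Y+W$. Both comparison curves are uniformly bi-Lipschitz images of $\mathbb T$. So the two parameters of a double point of $\gamma_n$ would be within $C\varepsilon$ of each other.

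On an interval of that size, (4.2), (4.6) and (5.1) give
$$\partial_X\gamma_n=p_0\,\omega_x(nX,\sigma_0)+o(1)$$
uniformly, for constants $p_0,\sigma_0$ with $|p_0|$ bounded below. Proposition 5(iii) excludes a double point for large $n$.

Finally, choose $\tau_0$ with $2e^{1-\tau_0}<\rho$, and start $\gamma_n$ at $\tau=1-\tau_0$. By (4.7) the initial curve lies in $B_\rho(0)$. This shifts time by only $O(\varepsilon^2)$, so Theorem 2 is proved. ∎

## 6. The final position of a nearly round curve

For a strictly convex curve with support function $h$, write the radius of curvature as
$$h+h_{\varphi\varphi}=R(1+\psi),\qquad\psi=\sum_{|m|\ge2}\psi_me^{im\varphi},$$
where $R$ is its mean. Put $[\psi]_j=\sum|m|^j|\psi_m|$ and
$$\widetilde S=S-2R\sum_m\frac{\psi_m\psi_{-1-m}}{m^2+(m+1)^2-3}.$$

**Lemma 9.** *There are absolute constants $\eta_2,C>0$ such that the following holds for $\lambda\ge1$. The open set of convex curves with $\frac14\lambda^{-1/2}<R<2$ and $[\psi]_2<\eta_2$ is invariant under (1.1). The flow of each curve $\gamma$ in this set converges smoothly to a circle of radius $(2\lambda)^{-1/2}$. Its centre $\operatorname{cen}_\lambda(\gamma)$ depends continuously on $\gamma$ in the smooth topology, and*
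$$|\operatorname{cen}_\lambda(\gamma)-\widetilde S(\gamma)|\le C\big(\lambda^{-1/2}[\psi]_2^2+[\psi]_2^3\big).$$

*Proof.* With $\mathcal D=\partial_\varphi^2+1$, the flow is
$$h_t=\frac{\mathcal D\big((1+\psi)^{-2}\big)}{2R^3(1+\psi)}-\frac\lambda{R(1+\psi)} .$$
Taking the mean gives
$$R'=R^{-3}\big(\tfrac12+O([\psi]_2^2)\big)-\lambda R^{-1}\big(1+O([\psi]_2^2)\big). \tag{6.1}$$
From $R\psi_t=\mathcal Dh_t-R'(1+\psi)$ we obtain
$$\psi_t=-R^{-4}\big(\mathcal D^2+\tfrac12\mathcal D+\tfrac12\big)\psi+\lambda R^{-2}(\mathcal D+1)\psi+R^{-4}\mathcal N_4+\lambda R^{-2}\mathcal N_2. \tag{6.2}$$
Here $\mathcal N_i$ is at least quadratic in $\psi$ and has order $i$. The convolution inequality gives $[\mathcal N_i]_j\le C[\psi]_2[\psi]_{i+j}$ for $j=0,2$.

For $|m|\ge2$, the two linear operators in (6.2) have symbols at most $-c_3R^{-4}m^4$ and $-c_3\lambda R^{-2}m^2$, with $c_3>0$ absolute. So for small $\eta_2$,
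$$\frac d{dt}[\psi]_2\le-\tfrac12c_3\big(R^{-4}[\psi]_6+\lambda R^{-2}[\psi]_4\big) \tag{6.3}$$
almost everywhere. Together with (6.1), this proves invariance, exponential decay of $\psi$, and $R\to(2\lambda)^{-1/2}$.

The Steiner point is $S=2h_{-1}$, so
$$S'=-2\lambda R^{-1}\sum_m\psi_m\psi_{-1-m}+O\big(R^{-3}[\psi]_2^2+\lambda R^{-1}[\psi]_2^3\big).$$
For fixed $\lambda$, therefore, $S$ converges uniformly over the invariant set. This gives convergence to a circle whose centre depends continuously on $\gamma$. The convergence is smooth by (A) and interpolation.

By (6.1) and (6.2), the quadratic part of $(R\psi_m\psi_{-1-m})'$ that contains $\lambda$ is
$$-\lambda R^{-1}\big(m^2+(m+1)^2-3\big)\psi_m\psi_{-1-m}.$$
So the leading terms cancel in $\widetilde S'$, leaving
$$|\widetilde S'|\le C\big(R^{-3}[\psi]_2[\psi]_4+\lambda R^{-1}[\psi]_2^3\big)\le C\big(\lambda^{-1/2}[\psi]_2+[\psi]_2^2\big)\Big(-\frac d{dt}[\psi]_2\Big).$$
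The last step uses (6.3) and the bounds on $R$. Integrating over $[0,\infty)$ finishes the proof. ∎

## 7. Proof of Theorem 1

By Lemma 6, the curve $C_\delta$ has $R=1+O(\delta^2)$ and
$$\psi=-8\delta\cos3\varphi-15\delta\cos4\varphi+O(\delta^2).$$
To order $\delta^2$, only $m=3$ and $m=-4$ contribute to the sum in $\widetilde S$, and each contributes $30\delta^2/22$. Since $\frac{58}{15}-\frac{60}{11}=-\frac{262}{165}$, Lemma 9 gives, for $\lambda'\ge1$,
$$\operatorname{cen}_{\lambda'}(C_\delta)=-\frac{262}{165}\,\delta^2+O\big(|\delta|^3+(\lambda')^{-1/2}\delta^2\big).$$
Fix a small $\delta_1\in(0,\delta_0]$ and a large $\lambda_1$ such that $|\operatorname{cen}_{\lambda'}(C_{\delta_1})|\ge\delta_1^2$ for all $\lambda'\ge\lambda_1$.

Now let $\lambda,\mathcal O,z_*$ be given. After a translation, $\mathcal O\supset B_{2\rho}(0)$ for some $\rho>0$. Choose $\Lambda$ so large that
$$\lambda':=\Lambda^2\lambda\ge\lambda_1,\qquad\Lambda\delta_1^2\ge|z_*| .$$
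Since $\operatorname{cen}_{\lambda'}(C_0)=0$, continuity gives $\delta\in[0,\delta_1]$ with $\Lambda|\operatorname{cen}_{\lambda'}(C_\delta)|=|z_*|$.

Apply Theorem 2 with $\delta$, $\lambda'$, radius $\rho/\Lambda$ and $t_1=1$. The flow $Y$ stays in the open set of Lemma 9. So for large $n$, the flow $\gamma_n$ is embedded up to time $1$, and $\gamma_n(\cdot,1)$ lies in that set. From then on it is convex, and it converges to a circle whose centre is within $\rho/\Lambda$ of $\operatorname{cen}_{\lambda'}(C_\delta)$.

The rescaled flow $\Lambda\gamma_n(\cdot,t/\Lambda^4)$ solves (1.1) with parameter $\lambda$ and starts in $B_\rho(0)$. A rotation about the origin brings its limiting centre within $\rho$ of $z_*$. A translation by at most $\rho$ then makes the centre exactly $z_*$, and the initial curve remains in $B_{2\rho}(0)\subset\mathcal O$. ∎

By continuous dependence and Lemma 9, all sufficiently small smooth perturbations of this initial curve converge to nearby circles. Migration therefore occurs for a nonempty open set of embedded initial curves.
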